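\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\B}{\mat{0}{0}{0}{1}}

\begin{document}

\title{An elementary proof of a transcendental Tur\'an-type density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuster proved that the asymptotic maximum density of $\B$ in monotone $0/1$ matrices is $2/e^2$ and that the limit object is a binary graphon. His upper bound rests on Kenyon's solution of a variational problem over probability measures. We give a short proof that only counts the copies, completes a square and maximizes a function of one variable. One identity yields the upper bound, the matching construction and the uniqueness of the limit object. We also give short proofs of all the other exact densities of $2\times 2$ matrices that Yuster found, and of his theorem on explicit minimizers.

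\vspace*{3mm}
\noindent
{\bf Keywords:} submatrix density; Ferrers matrix; inducibility
\end{abstract}

\section{Introduction}

A Tur\'an-type problem asks how often a small pattern can occur in a large structure that obeys some local restrictions. Yuster \cite{yuster} studied this question for matrices and found a $2\times2$ pattern for which the answer is transcendental. The purpose of this note is to derive that answer by elementary means. We begin with the definitions, which are those of \cite{yuster}.

Let $H$ be an $h\times h$ matrix and $M$ an $n\times n$ matrix, both with nonnegative integer symbols. A {\em copy} of $H$ in $M$ is a choice of $h$ rows and $h$ columns whose submatrix, with the order inherited from $M$, equals $H$. Write $N(H,M)$ for the number of copies and
$$
d(H,M)=N(H,M)\Big/\binom{n}{h}^2
$$
for their {\em density}. Let $f(H)$ be the limit as $n\to\infty$ of the maximum of $d(H,M)$ over all $M$. A matrix is {\em monotone} if its rows and columns are nondecreasing. For monotone $H$, define $f^*(H)$ in the same way, but maximize only over monotone $M$ whose symbols do not exceed the largest symbol of $H$. Both limits exist by averaging, and $f^*(H)\le f(H)$.

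The pattern of main interest is $B=\B$. Its zeros are the edges of the path $P_4$, so $f^*(B)$ is the inducibility of an ordered $P_4$ in monotone balanced bipartite graphs. For an $n\times n$ $0/1$ matrix $M$, let $W_M$ be the step function on $(0,1]^2$ that equals $M(i,j)$ on the cell $(\frac{i-1}{n},\frac{i}{n}]\times(\frac{j-1}{n},\frac{j}{n}]$. Let $W$ be the binary (that is, $0/1$-valued) graphon
$$
W(x,y)=\begin{cases}0 & \text{if } xy\le 1/e\,,\\ 1 & \text{if } xy>1/e\,.\end{cases}
$$
We prove the main result of \cite{yuster} in the following form.

\begin{theorem}\label{t:main}
$f^*(B)=2/e^2$, and the limit object is $W$. More precisely:
\begin{enumerate}
\item[(i)] The monotone matrix $A_n(i,j)=W(i/n,j/n)$ has at least $n^4/(2e^2)-4n^3$ copies of $B$.
\item[(ii)] Every monotone $n\times n$ $0/1$ matrix has at most $n^4/(2e^2)$ copies of $B$.
\item[(iii)] If $M_n$ is a monotone $n\times n$ $0/1$ matrix for each $n$ and $d(B,M_n)\to 2/e^2$, then $W_{M_n}\to W$ in $L^1$.
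\end{enumerate}
\end{theorem}

The idea is that the number of copies of $B$ in a monotone matrix depends only on the area of the region of zeros and on the integral of $xy$ over that region. For a given area, the integral is smallest when the region is cut off by a hyperbola. It then remains to choose the hyperbola.

Up to transposing, reversing rows or columns, and renaming symbols, there are seven $2\times2$ matrices. We also recover the exact values given in \cite{yuster} for the other six.

\begin{theorem}\label{t:table}
The densities $f(H)$ and $f^*(H)$ are as listed in Table \ref{table:1}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c|c|c|c|c}
$H$ & $\mat0000$ & $\B$ & $\mat0011$ & $\mat0110$ & $\mat0012$ & $\mat0120$ & $\mat0123$\\
\hline
$f(H)$ & $1$ & $\ge 2/e^2$ & $1/2$ & $1/4$ & $1/4$ & $1/4$ & $1/4$\\
\hline
$f^*(H)$ & $1$ & $2/e^2$ & $1/2$ & -- & $1/4$ & -- & $1/4$
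\end{tabular}
\caption{Densities of $2\times2$ matrices. A dash marks a matrix that is not monotone.}\label{table:1}
\end{table}

\begin{remark}
The corresponding table in \cite[Theorem 1.2]{yuster} contains one more item, an upper bound for the unrestricted density $f(B)$. It comes from a flag algebra computation that gives $f(B)\le 0.2716956\ldots$, whereas $2/e^2=0.2706705\ldots$\,. We neither use nor reprove that numerical bound, and we do not settle the conjecture that $f(B)=2/e^2$.
\end{remark}

Replace each entry of an $h\times h$ matrix $H$ by a constant block with at least $\lfloor n/h\rfloor$ rows and at least $\lfloor n/h\rfloor$ columns, so as to obtain an $n\times n$ matrix. This {\em blowup} has at least $\lfloor n/h\rfloor^{2h}$ copies of $H$, and it is monotone if $H$ is. Hence
\begin{equation}\label{e:blowup}
f(H)\ge (h!/h^h)^2\,, \qquad\text{and}\qquad f^*(H)\ge (h!/h^h)^2 \ \text{ for monotone } H\,.
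\end{equation}
The matrix $H$ is a {\em minimizer} if $f(H)=(h!/h^h)^2$. Yuster showed that a minimizer is obtained by taking $h-1$ constant rows with different symbols, followed by a row of $h$ further distinct symbols. This is a special case of the next statement.

\begin{theorem}\label{t:min}
Let $H$ be an $h\times h$ matrix whose columns are pairwise distinct and in which no symbol occurs in two different rows. Then $N(H,M)\le (n/h)^{2h}$ for every $n\times n$ matrix $M$. In particular, $H$ is a minimizer.
\end{theorem}

After a discussion of earlier work, Section \ref{sec:six} treats the $2\times2$ matrices other than $B$. Section \ref{sec:B} proves Theorem \ref{t:main} and can be read on its own. Section \ref{sec:min} proves Theorem \ref{t:min}.

\subsection{Related research}

The inducibility of graphs was introduced by Pippenger and Golumbic \cite{PG}, and the parameters $f$ and $f^*$ are its analogues for matrices. Many of the known upper bounds for such densities use Razborov's flag algebras \cite{razborov}. An earlier extremal problem with a transcendental solution is due to Mubayi and Terry \cite{MT}.

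The work closest to ours is that of Yuster \cite{yuster} and Kenyon \cite{kenyon}. Kenyon \cite[Theorem 4.2]{kenyon} determined the maximum density of $1010$ as a subsequence of a long binary word, together with the unique optimal limit shape. He reduced the question to the optimization of a quadratic functional over probability measures on $[0,1]$. He then found the optimizer by perturbing it with Dirac masses and their derivatives, examining the intervals on which it may vanish, and optimizing over the resulting family. Yuster reduced $f^*(B)$ to the same variational problem through quantile functions and generalized derivatives. The constant and the hyperbola are due to these two authors.

Our proof replaces both the reduction and the variational argument. Its two ingredients are known. Lemma \ref{l:count} is a geometric form of a relation between subword counts that appears in \cite[Section 3]{kenyon},
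$$
N_{10}^2=2N_{1010}+4N_{1100}+2N_{110}+2N_{100}+N_{10}\,,
$$
although Kenyon does not apply it to the extremal problem. The comparison with a sublevel set of $xy$ is the bathtub principle \cite[Theorem 1.14]{LL}. Our contribution is the observation that these two facts suffice, and we prove both in the form needed.

Sections \ref{sec:six} and \ref{sec:min} stay closer to \cite{yuster}. Lemma \ref{l:0110} combines the estimates of Yuster's linear program into one second moment, and Lemma \ref{l:0011} is his argument. The proof of Theorem \ref{t:min} starts as his does, but a factorization takes the place of his exchange argument.

\section{Six of the seven $2\times2$ matrices}\label{sec:six}

Throughout this section $M$ is an arbitrary $n\times n$ matrix.

\begin{lemma}\label{l:0110}
If $H$ is $\mat0110$ or $\mat0120$, then $N(H,M)\le n^4/16$.
\end{lemma}
\begin{proof}
Put $S(i,j)=1$ if $M(i,j)=0$ and $S(i,j)=-1$ otherwise, and let $\mu$ be the mean entry of $S$. Choose $i,i',j,j'\in\{1,\ldots,n\}$ uniformly and independently, and set
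$$
X=S(i,j)-S(i,j')-S(i',j)+S(i',j')\,.
$$
The product of two opposite corners has expectation $\mu^2$, by independence. The expected product of two adjacent corners is the average of the squared row means or of the squared column means, so it is at least $\mu^2$. Hence ${\mathbb E}X^2\le 4+4\mu^2-8\mu^2\le 4$. Each copy of $H$ gives four choices of $(i,i',j,j')$ with $X^2=16$, so $64N(H,M)/n^4\le 4$.
\end{proof}

\begin{lemma}\label{l:0011}
If $H=\mat0011$, then $N(H,M)\le n^4/8$.
\end{lemma}
\begin{proof}
At most $(n^2/2)^2$ pairs of positions in $M$ consist of a $0$ and a $1$. Both diagonals of a copy of $H$ are such pairs, and either diagonal determines the copy.
\end{proof}

Since $\binom n2^2\sim n^4/4$, Lemma \ref{l:0110} and \eqref{e:blowup} give the entries of Table \ref{table:1} for $\mat0110$ and $\mat0120$. Theorem \ref{t:min} with $h=2$ and \eqref{e:blowup} give those for $\mat0012$ and $\mat0123$. The monotone matrix with $\lfloor n/2\rfloor$ rows of zeros followed by $\lceil n/2\rceil$ rows of ones has $\lfloor n^2/4\rfloor\binom n2$ copies of $\mat0011$, which asymptotically matches Lemma \ref{l:0011}. The all-zero pattern is trivial. The column of $B$ follows from Theorem \ref{t:main}, so Theorem \ref{t:table} is a consequence of Theorems \ref{t:main} and \ref{t:min}.

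\section{The matrix $\B$}\label{sec:B}

Let $M$ be a monotone $n\times n$ $0/1$ matrix. Let $Z\subseteq(0,1]^2$ be the set on which $W_M=0$, and write $|Z|$ for its area.

\begin{lemma}\label{l:count}
$\displaystyle \frac{N(B,M)}{n^4}=\frac{|Z|^2}{2}-2\iint_Z xy\,dx\,dy\,.$
\end{lemma}
\begin{proof}
Let row $j$ have $z_j$ zeros. These are its first $z_j$ entries, and $z_1\ge\cdots\ge z_n$. Rows $i<j$ therefore contain $z_j(z_i-z_j)$ copies of $B$, and
$$
N(B,M)=\sum_{i<j}z_iz_j-\sum_j (j-1)z_j^2=\frac12\Big(\sum_j z_j\Big)^2-\sum_j\Big(j-\frac12\Big)z_j^2\,.
$$
The zeros of row $j$ occupy the rectangle $(\frac{j-1}{n},\frac jn]\times(0,\frac{z_j}{n}]$. Its area is $z_j/n^2$, and the integral of $xy$ over it is $(j-\frac12)z_j^2/(2n^4)$. Summing over $j$ proves the lemma.
\end{proof}

For $0<t\le1$, let $Z_t=\{(x,y)\in(0,1]^2: xy\le t\}$ and $\varphi(t)=t^2\left(\ln\frac1t-\frac12\right)$. Since $\varphi'(t)=2t(\ln\frac1t-1)$, the function $\varphi$ strictly increases up to $t=1/e$ and strictly decreases afterwards. Its maximum is $\varphi(1/e)=1/(2e^2)$.

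\begin{lemma}\label{l:identity}
For every $0<t\le 1$,
\begin{equation}\label{e:key}
\frac{N(B,M)}{n^4}=\varphi(t)+\frac{(|Z|-2t)^2}{2}-2\iint_{Z\triangle Z_t}|t-xy|\,dx\,dy\,.
\end{equation}
\end{lemma}
\begin{proof}
Completing the square in Lemma \ref{l:count} gives
$$
\frac{N(B,M)}{n^4}=\frac{(|Z|-2t)^2}{2}-2t^2+2\iint_Z(t-xy)\,dx\,dy\,.
$$
The integrand is nonnegative on $Z_t$ and negative elsewhere. So replacing $Z$ by $Z_t$ increases the integral by exactly $\iint_{Z\triangle Z_t}|t-xy|\,dx\,dy$. Finally,
$$
2\iint_{Z_t}(t-xy)\,dx\,dy=\int_0^t(2t-x)\,dx+\int_t^1\frac{t^2}{x}\,dx=\frac{3t^2}{2}+t^2\ln\frac1t=\varphi(t)+2t^2\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Apply \eqref{e:key} to $A_n$ with $t=1/e$. Here $W_{A_n}$ takes on each cell the value of $W$ at one of its corners, and $xy$ varies by at most $2/n$ on a cell. Thus $|1/e-xy|\le 2/n$ wherever $W_{A_n}\ne W$, that is, on $Z\triangle Z_{1/e}$. It follows that $N(B,A_n)/n^4\ge 1/(2e^2)-4/n$.

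(ii) We may assume that $M$ has a zero. Taking $t=|Z|/2$ in \eqref{e:key} gives
\begin{equation}\label{e:upper}
\frac{N(B,M)}{n^4}\le\varphi\Big(\frac{|Z|}{2}\Big)\le\frac{1}{2e^2}\,.
\end{equation}
As $\binom n2^2\sim n^4/4$, parts (i) and (ii) show that $f^*(B)=2/e^2$.

(iii) Let $Z^{(n)}$ be the zero set of $W_{M_n}$. By assumption $N(B,M_n)/n^4\to\varphi(1/e)$, so \eqref{e:upper} and the shape of $\varphi$ force $|Z^{(n)}|/2\to1/e$. Now \eqref{e:key} with $t=1/e$ shows that
$$
\varepsilon_n=\iint_{Z^{(n)}\triangle Z_{1/e}}|1/e-xy|\,dx\,dy\ \longrightarrow\ 0\,.
$$
For every $\delta>0$,
$$
\|W_{M_n}-W\|_1=|Z^{(n)}\triangle Z_{1/e}|\le \frac{\varepsilon_n}{\delta}+\big|\{(x,y)\in(0,1]^2:|1/e-xy|\le\delta\}\big|\,.
$$
Let $n\to\infty$ and then $\delta\to0$. The right side tends to zero because the hyperbola has area zero.
\end{proof}

\begin{remark}
The same argument gives Kenyon's bound for words. In a binary word with $m$ ones and $n$ zeros, let $z_i$ be the number of zeros after the $i$th one. The subsequence $1010$ occurs $\sum_{i<j}z_j(z_i-z_j)$ times. With cells of size $\frac1m\times\frac1n$, the proof of (ii) shows that this number is at most $m^2n^2/(2e^2)$.
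\end{remark}

\section{Minimizers of every order}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{t:min}]
Let $a_\ell(i)$ be the number of entries in row $i$ of $M$ whose symbol occurs in row $\ell$ of $H$. Different rows of $H$ share no symbol, so $\sum_{\ell=1}^h\sum_{i=1}^n a_\ell(i)\le n^2$.

Fix rows $i_1<\cdots<i_h$ of $M$. Let $n_j$ be the number of columns of $M$ whose restriction to these rows equals column $j$ of $H$. The columns of $H$ are distinct, so $s=n_1+\cdots+n_h$ satisfies $s\le a_\ell(i_\ell)$ for every $\ell$. By the AM--GM inequality, the number of copies of $H$ in these rows is at most
$$
n_1\cdots n_h\le (s/h)^h\le h^{-h}\,a_1(i_1)\cdots a_h(i_h)\,.
$$
We sum the right side over all $h$-tuples of rows, increasing or not. The sum then factors, and AM--GM gives
$$
N(H,M)\le h^{-h}\prod_{\ell=1}^h\sum_{i=1}^n a_\ell(i)\le h^{-h}\Big(\frac{n^2}{h}\Big)^h=\Big(\frac nh\Big)^{2h}.
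$$
Together with \eqref{e:blowup}, this shows that $f(H)=(h!/h^h)^2$.
\end{proof}

\end{document}
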